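\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ulim}[1]{#1\text{-}\!\lim\nolimits_n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Closed Subgroups of Separable Countably Compact Groups]{Closed Subgroups of Separable\\ Countably Compact Groups}
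\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leiderman, Morris, and Tkachenko showed that the closed subgroups of separable pseudocompact groups are exactly the precompact groups of weight at most $\cont$. For separable countably compact groups only isolated examples of closed non-separable subgroups have been available: theirs, under the Continuum Hypothesis, and a recent one in $ZFC$ due to Peng and Zhou.

We prove in $ZFC$ that an abelian topological group embeds as a closed subgroup in a separable countably compact group if and only if it is countably compact and has weight at most $\cont$. The larger group can be taken connected and abelian. We also strengthen the original embedding theorem in full generality: each precompact group of weight at most $\cont$ is a closed subgroup of a connected group with a dense separable countably compact subgroup. If the given group is $\omega$-bounded, all powers of the larger group can be made countably compact. Finally, we show that the characterization fails without commutativity. There is a connected countably compact group of weight $\cont$ that is not a closed subgroup of any separable countably compact group.
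\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{intro}
Throughout, spaces and groups are Hausdorff, $w(X)$ is the weight of a space $X$, and $\cont=2^\omega$. A space is \textit{countably compact} if each sequence in it has a cluster point, and \textit{$\omega$-bounded} if each countable subset has compact closure. Given a free ultrafilter $p$ on $\omega$, a space is \textit{$p$-compact} if each sequence in it has a limit along $p$ \cite{Ber}. This last property is productive. For topological groups,
\[
\omega\text{-bounded}\Rightarrow p\text{-compact}\Rightarrow\text{countably compact}\Rightarrow\text{pseudocompact}\Rightarrow\text{precompact}.
\]

Separability passes from a locally compact group to its closed subgroups \cite{CI}. Leiderman, Morris, and Tkachenko found that pseudocompact groups behave in the opposite way. By their embedding theorem \cite[Theorems~4.1 and~4.3]{LMT}, any precompact group $G$ with $w(G)\leq\cont$ occurs as a closed subgroup of some separable connected pseudocompact group, which may be taken abelian if $G$ is. Under $CH$ they also constructed one separable countably compact group with a closed non-separable subgroup, and they asked for an example in $ZFC$ \cite[Proposition~4.5 and Question~4.6]{LMT}. Peng and Zhou \cite{PZ} have supplied a Boolean example, by combining a $\Sigma$-product with the group of Hru\v{s}\'ak, van Mill, Ramos-Garc\'{\i}a, and Shelah \cite{HMRS}.

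In both examples the closed subgroup is a particular $\omega$-bounded Boolean group. Our subject is whether the embedding theorem itself holds for countable compactness. A closed subgroup of a separable countably compact group has to be countably compact and of weight at most $\cont$. We show that these two conditions are sufficient for abelian groups and insufficient in general. No axioms beyond $ZFC$ are needed.

Section~\ref{Sec:Ab} treats abelian groups. The difficulty is that a sum of two countably compact subgroups need not be countably compact \cite{HMRS}. In Proposition~\ref{Pro:L} we construct a compact group containing $\T^\cont$ and a dense separable subgroup $L$ such that $L\cap\T^\cont=\{0\}$ and $L+G$ is countably compact for \textit{every} countably compact subgroup $G$ of $\T^\cont$. The embedding theorem (Theorem~\ref{Th:Ab}) and the characterization (Corollary~\ref{Cor:Char}) follow. The construction builds on the block ultrafilters of \cite{HMRS} and on their use in torsion-free groups by Trianon Fraga and Rodrigues \cite{TR}. The new ingredients are that the limits are twisted by all $2^\cont$ sequences in $\T^\cont$, that the summands are compact groups, and that the supports of the characters are kept small.

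In Section~\ref{Sec:Gen} we drop commutativity. Theorem~\ref{Th:Gen} has the same hypothesis as \cite[Theorem~4.3]{LMT} and a stronger conclusion: the larger group contains a dense separable $p$-compact subgroup, for any prescribed $p$. It is itself $p$-compact when the given group is $\omega$-bounded. Under Martin's Axiom this covers all countably compact groups of weight less than $\cont$ (Corollary~\ref{Cor:MA}).

Section~\ref{Sec:Ex} contains the negative result. Theorem~\ref{Th:Stat} says that the one-parameter subgroups in the semisimple part of a separable countably compact group are closed under certain limits in the sense of asymptotic density. This property is inherited by closed subgroups. In Theorem~\ref{Th:Ex} we use the group $L$ of Section~\ref{Sec:Ab} to build a countably compact group of weight $\cont$ which lacks it.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background Results}\label{Background}
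We list the classical results on which the proofs rest. Pontryagin duality \cite{HR} and the basic theory of compact Lie groups \cite{HM} are used freely.

\begin{theorem}\label{Th:dG}{\rm (De Groot, \cite[Theorem~3.3]{Hodel})}
Separable regular spaces have weight at most $\cont$.
\end{theorem}

\begin{theorem}\label{Th:HMP}{\rm (Hewitt--Marczewski--Pondiczery, \cite[Theorem~11.2]{Hodel})}
Separability is preserved by products with at most $\cont$ factors.
\end{theorem}

The completion of a precompact group is a compact group of the same weight \cite{AT}.

\begin{theorem}\label{Th:CR}{\rm (Comfort--Ross, \cite{CR})}
A pseudocompact group is precompact, and its completion is its Stone--\v{C}ech compactification. In particular, dense pseudocompact subgroups of compact connected groups are connected.
\end{theorem}

The \textit{$\Sigma$-product} of a family of groups is the normal subgroup of their product formed by the elements with at most countably many coordinates different from the identity.

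\begin{proposition}\label{Pro:Sig}{\rm (See \cite[Corollary~1.6.34]{AT} and \cite{Vau})}
A $\Sigma$-product of compact groups is $\omega$-bounded. If $X$ is $\omega$-bounded and $Y$ is countably compact, then $X\times Y$ is countably compact.
\end{proposition}

We write $\T=\R/\Z$ additively and denote by $\|a\|$ the distance from $a\in\T$ to $0$.

\begin{theorem}\label{Th:Kr}{\rm (Kronecker, see \cite[\S26]{HR})}
Let $A$ be a compact abelian group and $\theta\colon A\to\T$ a homomorphism, possibly discontinuous. For each finite $Y\subset A$ and each $\varepsilon>0$ there is a continuous character $\chi$ of $A$ with $\|\chi(y)-\theta(y)\|\leq\varepsilon$ for all $y\in Y$.
\end{theorem}

By a \textit{representation} of a compact group we mean a continuous homomorphism to one of the unitary groups $U(n)$, $n\geq1$.

\begin{theorem}\label{Th:PW}{\rm (Peter--Weyl, see \cite{HM})}
Let $C$ be a compact group. The continuous functions whose right translates span a finite-dimensional space are uniformly dense among the continuous complex functions on $C$, and the representations of $C$ separate points. If $w(C)\leq\cont$, then $C$ has at most $\cont$ representations up to equivalence.
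\end{theorem}

\begin{definition}
A set $A\subset\omega$ is \textit{thin} if $|A\cap\{0,\ldots,m-1\}|/m\to0$ as $m\to\infty$.
\end{definition}

Finite unions of thin sets are thin, while $\omega$ is not thin.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings of abelian groups}\label{Sec:Ab}
In this section $\kappa=2^\cont$. We shall need one ultrafilter for each of $\kappa$ sequences. They come from the following folklore application of independent families.

\begin{lemma}\label{Le:Ult}
There are free ultrafilters $q_\alpha$ on $\omega$, $\alpha<\kappa$, such that for every countable $D\subset\kappa$ one can choose pairwise disjoint sets $A_\alpha\in q_\alpha$, $\alpha\in D$.
\end{lemma}

\begin{proof}
There are $\cont$ functions $\sigma$ from countable subsets of $\cont$ to $\{0,1\}$. Use them to index an independent family $\{A(\sigma)\}$ of subsets of $\omega$ \cite[Lemma~7.7]{Jech}. For $\varphi\in\{0,1\}^\cont$, let $q_\varphi$ be a free ultrafilter which contains $A(\sigma)$ when $\sigma\subset\varphi$, and $\omega\setminus A(\sigma)$ otherwise. Given distinct $\varphi_0,\varphi_1,\ldots$, take a countable subset of $\cont$ on which their restrictions $\sigma_0,\sigma_1,\ldots$ are distinct. Then $A(\sigma_n)\in q_{\varphi_m}$ if and only if $m=n$. So the sets $A(\sigma_n)\setminus\bigcup_{m<n}A(\sigma_m)\in q_{\varphi_n}$ are as required.
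\end{proof}

As in \cite{HMRS} and \cite{TR}, we spread these ultrafilters over rapidly growing blocks. Put $M_0=1$ and
\[
N_k=(k+1)(k+M_k),\qquad M_{k+1}=M_k+N_k,\qquad R_k=(k+1)(M_0+\cdots+M_{k+1}).
\]
Partition $\omega$ into consecutive intervals $I_k$ with $|I_k|=N_k$. The sets $U\subset\omega$ with $|I_k\setminus U|/N_k\to0$ form a filter. It contains the cofinite sets, and each of its members meets all but finitely many $I_k$. Hence it extends, for each $\alpha<\kappa$, to a free ultrafilter $p_\alpha$ containing $\bigcup_{k\in A}I_k$ for all $A\in q_\alpha$. Since $(k+M_k)/N_k\to0$, we have the following property:
\begin{enumerate}
\item[(U)] If $A\in q_\alpha$, and $J_k\subset I_k$ satisfies $|I_k\setminus J_k|\leq k+M_k$ for each $k\in A$, then $\bigcup_{k\in A}J_k\in p_\alpha$.
\end{enumerate}

Let $B$ be the compact group of all homomorphisms from the discrete group $\R$ to $\T$. Its continuous characters are the evaluations at real numbers. The rule $(qb)(r)=b(qr)$ makes $B$ a vector space over $\Q$, and all linear algebra in this section is over $\Q$. Let $V$ be the group of functions $x\colon\kappa\to B$ whose support $\supp x=\{\xi: x(\xi)\neq0\}$ is finite. For $\lambda\in\R^\kappa$ and $x\in V$, put
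\[
\pair{\lambda}{x}=\sum_{\xi<\kappa}x(\xi)\bigl(\lambda(\xi)\bigr)\in\T.
\]
This pairing is additive in each variable. For $\xi<\kappa$ and $t\in\R$, let $e_\xi(t)\in V$ vanish off $\xi$ and take at $\xi$ the value $r\mapsto tr+\Z$. Thus $\pair{\lambda}{e_\xi(t)}=t\lambda(\xi)+\Z$.

Call a sequence $h\colon\omega\to V$ \textit{triangular} if, whenever $n\in I_k$, there is an ordinal
\[
\gamma_n\in\supp h(n)\setminus\bigcup_{m<n}\supp h(m)\quad\text{with}\quad\gamma_n\geq R_k.
\]
Since $|V|=|\T^\cont|=\kappa=\kappa^\omega$, there are at most $\kappa$ pairs $(h,g)$ in which $h$ is triangular and $g$ is a sequence in $\T^\cont$. Countable subsets of $\kappa$ are bounded, by K\"onig's theorem. So we can recursively assign distinct ordinals to these pairs and list them all as $(h_\alpha,g_\alpha)$, $\alpha\in W$, in such a way that $W\subset\kappa\setminus\omega$ and
\begin{equation}\label{Eq:below}
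\supp h_\alpha(n)\subset\alpha\quad\text{for all }\alpha\in W\text{ and }n\in\omega.
\end{equation}
Let $\Lambda$ be the set of all $\lambda\in\R^\kappa$ such that $\omega\cap\supp\lambda$ is thin and
\begin{equation}\label{Eq:adm}
\lambda(\alpha)+\Z=\ulim{p_\alpha}\pair{\lambda}{h_\alpha(n)}
\end{equation}
for each $\alpha\in W$. The proof of the next lemma follows the scheme of deletion and successive approximation in \cite{HMRS} and \cite{TR}, with additional control over the coordinates that are changed.

\begin{lemma}\label{Le:Sep}
For every non-zero $x\in V$ there is $\lambda\in\Lambda$ with $\pair{\lambda}{x}\neq0$.
\end{lemma}

\begin{proof}
Choose a countable set $D\subset\kappa$ which contains $\omega\cup\supp x$ and contains $\supp h_\alpha(n)$ whenever $\alpha\in D\cap W$ and $n\in\omega$. Enumerate $D$ in type $\omega$, let $E_k$ consist of its first $k$ elements, and put $F_k=E_k\cup\{0,\ldots,R_k-1\}$. The finite sets $F_k$ increase and cover $D$. By Lemma~\ref{Le:Ult}, there are pairwise disjoint sets $A_\alpha\in q_\alpha$, $\alpha\in D\cap W$. After removing finitely many points from each of them, we have $\alpha\in F_k$ for all $k\in A_\alpha$.

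Take $\lambda_0\in\R^\kappa$, supported at one point of $\supp x$, such that $\varepsilon=\|\pair{\lambda_0}{x}\|>0$, and let $Y_0=\{x\}$. We construct increasing sets $Y_k\subset V$ of vectors supported in $D$, with $|Y_k|\leq M_k$, and functions $\lambda_{k+1}=\lambda_k+\delta_k\in\R^\kappa$ such that:
\begin{enumerate}
\item[(i)] $\supp\delta_k\subset D\setminus F_k$ and $|\supp\delta_k|\leq M_{k+1}$;
\item[(ii)] $\|\pair{\delta_k}{y}\|\leq2^{-k-2}\varepsilon$ for all $y\in Y_k$;
\item[(iii)] if $k\in A_\alpha$, there is $J_k\subset I_k$ with $|I_k\setminus J_k|\leq k+M_k$ such that, for each $n\in J_k$, we have $h_\alpha(n)\in Y_{k+1}$ and
\[
\|\pair{\lambda_{k+1}}{h_\alpha(n)}-(\lambda_k(\alpha)+\Z)\|\leq2^{-k-2}\varepsilon.
\]
\end{enumerate}

If $k$ lies in no $A_\alpha$, put $\delta_k=0$ and $Y_{k+1}=Y_k$. Suppose that $k\in A_\alpha$, and write $y'$ for the restriction of $y\in V$ to $\kappa\setminus F_k$. The ordinals $\gamma_n$, $n\in I_k$, associated with $h_\alpha$ are distinct and not less than $R_k$, so at most $k$ of them lie in $F_k$. The vectors $h_\alpha(n)'$ with $n\in I_k$ and $\gamma_n\notin F_k$ are linearly independent: a non-trivial combination does not vanish at $\gamma_n$, where $n$ is the largest index occurring in it. The span of $\{y':y\in Y_k\}$ has dimension at most $M_k$. Hence there is $J_k\subset I_k$ with $|I_k\setminus J_k|\leq k+M_k$ such that the vectors $h_\alpha(n)'$, $n\in J_k$, are independent modulo that span. Put $Y_{k+1}=Y_k\cup\{h_\alpha(n):n\in J_k\}$.

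The span $Z$ of $\{y':y\in Y_{k+1}\}$ has dimension at most $M_{k+1}$. There is a set $S\subset D\setminus F_k$ with $|S|\leq M_{k+1}$ such that restriction to $S$ is injective on $Z$. Indeed, start with $S=\emptyset$; as long as the kernel contains a non-zero vector, adding to $S$ a point of its support lowers the dimension of the kernel. Now the vectors $h_\alpha(n)|_S$, $n\in J_k$, are independent modulo the span of $\{y|_S:y\in Y_k\}$. As $\T$ is divisible, some homomorphism $\theta\colon B^S\to\T$ satisfies $\theta(y|_S)=0$ for $y\in Y_k$ and
\[
\theta(h_\alpha(n)|_S)=(\lambda_k(\alpha)+\Z)-\pair{\lambda_k}{h_\alpha(n)}\quad\text{for }n\in J_k.
\]
Theorem~\ref{Th:Kr}, applied to $B^S$, gives $\delta_k\in\R^\kappa$ supported in $S$ with $\|\pair{\delta_k}{y}-\theta(y|_S)\|\leq2^{-k-2}\varepsilon$ for all $y\in Y_{k+1}$. Then (i)--(iii) hold.

By (i), $\lambda_l$ agrees with $\lambda_k$ on $F_k$ for all $l\geq k$. For $\xi\in D$, let $\lambda(\xi)$ be the eventual value of $\lambda_k(\xi)$. Put $\lambda(\xi)=0$ for $\xi\notin D\cup W$. For $\alpha\in W\setminus D$, choose $\lambda(\alpha)$ by recursion on $\alpha$ so that (\ref{Eq:adm}) holds; this is possible by (\ref{Eq:below}). Since supports in $V$ are finite, (ii) yields
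\begin{equation}\label{Eq:tail}
\|\pair{\lambda-\lambda_k}{y}\|\leq2^{-k-1}\varepsilon\quad\text{for all }y\in Y_k.
\end{equation}
With $k=0$ this gives $\pair{\lambda}{x}\neq0$.

Let $\alpha\in D\cap W$, $k\in A_\alpha$, and $n\in J_k$. Then $\lambda(\alpha)=\lambda_k(\alpha)$, so (iii) and (\ref{Eq:tail}), applied with $k+1$, show that $\pair{\lambda}{h_\alpha(n)}$ is within $2^{-k-1}\varepsilon$ of $\lambda(\alpha)+\Z$. Thus $\pair{\lambda}{h_\alpha(n)}$ converges to $\lambda(\alpha)+\Z$ along the set $\bigcup_{k\in A_\alpha}J_k$, which is in $p_\alpha$ by (U). So (\ref{Eq:adm}) holds for all $\alpha\in W$.

Finally, let $R_k\leq m<R_{k+1}$. For $l>k$, the function $\delta_l$ vanishes below $m$. By (i), the number of points of $\supp\lambda$ below $m$ is therefore at most $1+M_1+\cdots+M_{k+1}=R_k/(k+1)\leq m/(k+1)$. Hence $\omega\cap\supp\lambda$ is thin, and $\lambda\in\Lambda$.
\end{proof}

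The next proposition is the core of this section. Its item (d) will be needed in Section~\ref{Sec:Ex}.

\begin{proposition}\label{Pro:L}
There exist a compact abelian group $K$, a closed subgroup $C\cong\T^\cont$, a subgroup $L$ of $K$, and continuous homomorphisms $v_n\colon\R\to L$, $n\in\omega$, and $s\colon\R\to C$ such that:
\begin{enumerate}
\item[{\rm (a)}] the subgroup $P$ generated by $\bigcup_n v_n(\R)$ is dense in $K$, and $s(\R)$ is dense in $C$;
\item[{\rm (b)}] $L\cap C=\{0\}$;
\item[{\rm (c)}] $L+G$ is countably compact for each countably compact subgroup $G$ of $C$;
\item[{\rm (d)}] for each continuous character $\chi$ of $K$, the set $\{n:\chi\circ v_n\neq\chi\circ s\}$ is thin.
\end{enumerate}
In particular, $L$ is countably compact, and every subgroup of $K$ containing $L$ is separable and connected.
\end{proposition}

\begin{proof}
Fix real numbers $r_\eta$, $\eta<\cont$, linearly independent over $\Q$. Define $\mu_\eta\in\R^\kappa$ as follows. Put $\mu_\eta(n)=r_\eta$ for $n\in\omega$, and $\mu_\eta(\xi)=0$ for $\xi\notin\omega\cup W$. Using (\ref{Eq:below}), choose $\mu_\eta(\alpha)$ by recursion on $\alpha\in W$ so that
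\[
\mu_\eta(\alpha)+\Z=\ulim{p_\alpha}\bigl(\pair{\mu_\eta}{h_\alpha(n)}+g_\alpha(n)(\eta)\bigr).
\]
Let $\Pi=\T^\Lambda\times\T^\cont$, and identify $\T^\cont$ with the subgroup $C=\{0\}\times\T^\cont$. Consider the homomorphism $\Phi\colon V\to\Pi$ given by
\[
\Phi(x)=\bigl((\pair{\lambda}{x})_{\lambda\in\Lambda},\ (\pair{\mu_\eta}{x})_{\eta<\cont}\bigr).
\]
Lemma~\ref{Le:Sep} implies that $\Phi(V)\cap C=\{0\}$. By (\ref{Eq:adm}) and the choice of the $\mu_\eta$,
\begin{equation}\label{Eq:lim}
\Phi(e_\alpha(1))=\ulim{p_\alpha}\bigl(\Phi(h_\alpha(n))+g_\alpha(n)\bigr)\quad\text{for all }\alpha\in W.
\end{equation}

For $t\in\R$ and $n\in\omega$, put $s(t)=(0,(tr_\eta+\Z)_{\eta<\cont})$ and
\begin{equation}\label{Eq:vn}
v_n(t)=\Phi(e_n(t))=\bigl((t\lambda(n)+\Z)_{\lambda\in\Lambda},\,0\bigr)+s(t).
\end{equation}
These are continuous homomorphisms. By the independence of the $r_\eta$, no non-zero continuous character of $C$ vanishes on $s(\R)$, so $s(\R)$ is dense in $C$. Let $K$ be the closure of $P$ in $\Pi$, and let $L=\Phi(V)\cap K$.

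Given finitely many coordinates of $\Pi$, it follows from (\ref{Eq:vn}) that $v_n$ and $s$ agree in these coordinates for all $n$ outside a thin set. Hence $s(t)$ is a cluster point of the sequence $(v_n(t))_n$ for each $t$. So $s(\R)\subset K$, and therefore $C\subset K$. The same observation gives (d), because a continuous character of $K$ extends to one of $\Pi$, and the extension depends on finitely many coordinates. Items (a) and (b) are now clear.

To prove (c), let $G$ be a countably compact subgroup of $C$. As $L+G=(\Phi(V)+G)\cap K$, it suffices to show that $\Phi(V)+G$ is countably compact. Consider a sequence $(\Phi(x_n)+a_n)_n$, where $x_n\in V$ and $a_n\in G$, and let $F=\bigcup_n\supp x_n$.\smallskip

\noindent Case~1. $F$ is finite. Then $\Phi$ is continuous on the compact group $B^F\subset V$. The sequence lies in $\Phi(B^F)+G$, a continuous image of the countably compact space $B^F\times G$, so it has a cluster point there.\smallskip

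\noindent Case~2. $F$ is infinite. Then, for any finite subset of $\kappa$, there are arbitrarily large $n$ such that $\supp x_n$ is not contained in it. So we can choose $n_0<n_1<\cdots$ for which $(x_{n_i})_i$ is triangular. The pair $((x_{n_i})_i,(a_{n_i})_i)$ equals $(h_\alpha,g_\alpha)$ for some $\alpha\in W$. By (\ref{Eq:lim}), the point $\Phi(e_\alpha(1))\in\Phi(V)$ is a cluster point of our sequence.\smallskip

This proves (c), and the choice $G=\{0\}$ shows that $L$ is countably compact. The group $P\subset L$ is path-connected, and the countable subgroup generated by $\bigcup_n v_n(\Q)$ is dense in it. The last assertion follows from (a).
\end{proof}

\begin{theorem}\label{Th:Ab}
Let $G$ be a precompact abelian group with $w(G)\leq\cont$. Then $G$ is topologically isomorphic to a closed subgroup of a connected abelian group $H$ that has a dense separable countably compact subgroup. If $G$ is countably compact, then so is $H$.
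\end{theorem}

\begin{proof}
The completion of $G$ has at most $\cont$ continuous characters, so it embeds in $\T^\cont$. We may thus assume that $G$ is a subgroup of the group $C$ of Proposition~\ref{Pro:L}. Put $H=L+G$. By (b), $H\cap C=G$, so $G$ is closed in $H$. The other properties of $H$ are given by the proposition.
\end{proof}

Together with Theorem~\ref{Th:dG}, this yields the promised characterization.

\begin{corollary}\label{Cor:Char}
For an abelian topological group $G$, the following are equivalent:
\begin{enumerate}
\item[{\rm (a)}] $G$ is countably compact and $w(G)\leq\cont$;
\item[{\rm (b)}] $G$ embeds as a closed subgroup in a separable countably compact group;
\item[{\rm (c)}] $G$ embeds as a closed subgroup in a separable, connected, countably compact abelian group.
\end{enumerate}
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Embeddings of non-abelian groups}\label{Sec:Gen}
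For arbitrary groups we use a different method. We start from a countable dense subset of a product of unitary groups and conjugate it, separately in each coordinate, so as to destroy all the relations that can be destroyed. Two known facts will describe the relations that survive. We include their short proofs.

\begin{lemma}\label{Le:Rep}
Let $C$ be a compact group with $w(C)\leq\cont$. There is a non-empty family $\mathcal{R}$ of at most $\cont$ representations $\rho\colon C\to U(n_\rho)$, $n_\rho\geq2$, with the following property. If $C_0$ is a closed subgroup of $C$ and $x\in C\setminus C_0$, then there are $\rho\in\mathcal{R}$ and $a\in U(n_\rho)$ such that $a$ commutes with all elements of $\rho(C_0)$ but not with $\rho(x)$. In particular, if $\rho(x)$ is scalar for each $\rho\in\mathcal{R}$, then $x=1$.
\end{lemma}

\begin{proof}
Let $\mathcal{R}$ consist of the representations $1\oplus\sigma$, where $1$ is trivial and one-dimensional and $\sigma$ runs through representatives of all equivalence classes of representations of $C$.

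Given $C_0$ and $x$, Urysohn's lemma and Theorem~\ref{Th:PW} provide a continuous function $f$ with $|f|\leq1/3$ on $C_0$ and $|f-1|\leq1/3$ on $xC_0$, whose right translates span a finite-dimensional space. Let $\sigma$ be the representation by right translations on this space, taken with the $L^2$ inner product. The average $v=\int_{C_0}\sigma(k)f\,dk$ is fixed by $\sigma(C_0)$. It is not fixed by $\sigma(x)$, since $(\sigma(x)v)(1)=v(x)\neq v(1)$. For $\rho=1\oplus\sigma$, the line spanned by $(1,v)$ is therefore invariant under $\rho(C_0)$ but not under $\rho(x)$. Take the operator $a$ equal to $-1$ on this line and to $1$ on its orthogonal complement. For the last assertion, take $C_0=\{1\}$.
\end{proof}

The next lemma is essentially a special case of the theorem of Golubchik and Mikhalev \cite{GM} that general linear groups over infinite fields have no generalized identities (see also \cite{Tom}).

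\begin{lemma}\label{Le:Id}
Let $n\geq2$, $m\geq0$, and $g_0,\ldots,g_m,l_1,\ldots,l_m,b\in U(n)$. If
\begin{equation}\label{Eq:id}
g_0(al_1a^{-1})g_1\cdots(al_ma^{-1})g_m=b\quad\text{for all }a\in U(n),
\end{equation}
then $b$ is a scalar multiple of $g_0g_1\cdots g_m$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If some $l_i$ is scalar, merge $g_{i-1},l_i,g_i$ into the single coefficient $g_{i-1}l_ig_i$. If $g_i$ is scalar for some $0<i<m$, merge $l_i,g_i,l_{i+1}$ into $l_ig_il_{i+1}$. In both cases the inductive hypothesis gives the conclusion. It remains to exclude the case when $m\geq1$ and none of these matrices is scalar.

For a non-scalar matrix $l$ there is an orthonormal pair $u,v$ of column vectors with $u^*lv\neq0$: take a unit vector $v$ that is not an eigenvector, and normalize the component of $lv$ orthogonal to $v$. Let $u,v$ now be the first two columns of a variable unitary matrix. Then $u^*l_iv$ for $1\leq i\leq m$, and $v^*g_iu$ for $0<i<m$, are non-zero real-analytic functions on the connected manifold $U(n)$. So we can fix $u,v$ for which none of them vanishes.

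Put $P=uu^*$, $Q=vv^*$, and $a=tP+t^{-1}Q+(1-P-Q)$, where $t$ is a complex number with $|t|=1$. The left side of (\ref{Eq:id}) becomes a Laurent polynomial in $t$, in which $t^{2m}$ has the coefficient
\[
g_0(Pl_1Q)g_1\cdots(Pl_mQ)g_m=\prod_{i=1}^m(u^*l_iv)\prod_{i=1}^{m-1}(v^*g_iu)\cdot g_0uv^*g_m\neq0.
\]
Hence it is not constant on the unit circle, contrary to (\ref{Eq:id}).
\end{proof}

A space with a dense separable countably compact subspace is separable and pseudocompact. So the first part of the following theorem already implies \cite[Theorem~4.3]{LMT}.

\begin{theorem}\label{Th:Gen}
Let $p$ be a free ultrafilter on $\omega$, and let $G$ be a precompact group with $w(G)\leq\cont$. Then $G$ is topologically isomorphic to a closed subgroup of a connected group $H$ that has a dense separable $p$-compact subgroup. If $G$ is $\omega$-bounded, then $H$ can in addition be chosen $p$-compact.
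\end{theorem}

\begin{proof}
We first describe the elements of a $p$-compact subgroup by formal expressions. The set of \textit{terms} is the smallest set that contains the variables $z_i$ and $y_i$, $i\in\omega$, and is closed under forming $\tau\tau'$, $\tau^{-1}$, and $\ulim{p}\tau_n$. It is built in $\omega_1$ steps and has cardinality $\cont$. If $z$ and $y$ are sequences in a compact group, each term $\tau$ has a value $\tau(z,y)$ in that group. By induction on terms, evaluation commutes with continuous homomorphisms of compact groups, and in particular with conjugations.

Let $C$ be the completion of $G$, and take $\mathcal{R}$ from Lemma~\ref{Le:Rep}. Let $J$ be the set of all quadruples $j=(\rho,\tau,\zeta,b)$, where $\rho\in\mathcal{R}$, $\tau$ is a term, $\zeta\in U(n_\rho)^\omega$, and $b\in U(n_\rho)$. For such $j$, write $\rho_j=\rho$ and $K_j=U(n_\rho)$. We identify $C$ with a subgroup of the compact connected group $K=\prod_{j\in J}K_j$ by means of the embedding $x\mapsto(\rho_j(x))_{j\in J}$.

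Since $|J|=\cont$, Theorem~\ref{Th:HMP} gives a sequence $f=(f_i)_{i\in\omega}$ with dense range in $K$. Let $f(j)=(f_i(j))_{i\in\omega}$. For $j=(\rho,\tau,\zeta,b)$, choose $a_j\in K_j$ with
\[
\tau\bigl(\zeta,a_jf(j)a_j^{-1}\bigr)\neq b
\]
if such an element exists, and put $a_j=1$ otherwise. Define $d=(d_i)_{i\in\omega}$ by $d_i(j)=a_jf_i(j)a_j^{-1}$. This sequence is the image of $f$ under an inner automorphism of $K$, so its range is dense too.\medskip

\noindent\textbf{Claim.} \textit{Let $z\in C^\omega$, and suppose that $x=\tau(z,d)$ belongs to $C$. Then for each $\rho\in\mathcal{R}$ there is $y\in U(n_\rho)^\omega$ such that $\tau(\rho(z),aya^{-1})=\rho(x)$ for all $a\in U(n_\rho)$.}\medskip

Indeed, let $j=(\rho,\tau,\rho(z),\rho(x))$ and $y=f(j)$. Projecting to $K_j$, we obtain $\tau(\rho(z),a_jya_j^{-1})=\rho(x)$. By the choice of $a_j$, this can happen only if the equality holds with every $a\in K_j$ in place of $a_j$. The Claim is proved.

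Let $L$ be the set of values $\tau(d)$ of the terms in which only the variables $y_i$ occur. It is a $p$-compact subgroup of $K$ containing all the $d_i$, so it is separable and dense. Every subgroup of $K$ containing $L$ is pseudocompact, hence connected by Theorem~\ref{Th:CR}. It suffices to find a suitable subgroup $H\supset G\cup L$ with $H\cap C\subset G$, for then $G=H\cap C$ is closed in $H$.

For the first assertion, let $H$ be generated by $G\cup L$. An element $x\in H\cap C$ has the form $g_0\tau_1(d)g_1\cdots\tau_m(d)g_m$, where $g_i\in G$ and $\tau_i(d)\in L$. Fix $\rho\in\mathcal{R}$ and apply the Claim to the term $z_0\tau_1z_1\cdots\tau_mz_m$. With $l_i=\tau_i(y)$, it gives
\[
\rho(g_0)(al_1a^{-1})\rho(g_1)\cdots(al_ma^{-1})\rho(g_m)=\rho(x)\quad\text{for all }a\in U(n_\rho).
\]
By Lemma~\ref{Le:Id}, the matrix $\rho(x^{-1}g_0\cdots g_m)$ is scalar. As $\rho\in\mathcal{R}$ was arbitrary, Lemma~\ref{Le:Rep} shows that $x=g_0\cdots g_m\in G$.

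Now let $G$ be $\omega$-bounded, and put instead
\[
H=\{\tau(z,d):\tau\text{ is a term and }z\in G^\omega\}.
\]
Countably many sequences in $G$ can be merged into one. So, after renaming the variables $z_i$, any countably many elements of $H$ can be written with a common $z$. It follows that $H$ is a $p$-compact subgroup of $K$, and it contains $G\cup L$. Let $x=\tau(z,d)\in H\cap C$, and let $C_0$ be the closed subgroup of $C$ generated by the entries of $z$. Then $C_0\subset G$, since $G$ is $\omega$-bounded. Suppose that $\rho\in\mathcal{R}$ and that $a\in U(n_\rho)$ commutes with all elements of $\rho(C_0)$. With $y$ as in the Claim,
\[
a\rho(x)a^{-1}=a\,\tau(\rho(z),y)\,a^{-1}=\tau(\rho(z),aya^{-1})=\rho(x).
\]
Lemma~\ref{Le:Rep} now gives $x\in C_0\subset G$.
\end{proof}

Taking for $G$ the $\Sigma$-product of $\omega_1$ circles, we see that a separable group with a closed non-separable subgroup can have all of its powers countably compact.

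Recall that $\mathfrak{p}$ is the least size of a family of subsets of $\omega$ whose finite subfamilies have infinite intersections, but which has no infinite pseudo-intersection. Martin's Axiom implies that $\mathfrak{p}=\cont$.

\begin{corollary}\label{Cor:MA}
Each countably compact group $G$ with $w(G)<\mathfrak{p}$ embeds as a closed subgroup in a separable connected countably compact group.
\end{corollary}

\begin{proof}
Let $A\subset G$ be countable, and let $x\notin A$ be a point of its closure in the completion of $G$. The traces on $A$ of a local base at $x$ of size less than $\mathfrak{p}$ have an infinite pseudo-intersection, which is a sequence converging to $x$. By countable compactness, $x\in G$. So $G$ is $\omega$-bounded, and Theorem~\ref{Th:Gen} applies.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A countably compact group with no closed embedding}\label{Sec:Ex}
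In view of Corollaries~\ref{Cor:Char} and~\ref{Cor:MA}, one might expect every countably compact group of weight at most $\cont$ to be closed in a separable countably compact group. The following theorem is an obstruction to this. Its proof uses the Lie algebra of one-parameter subgroups of a compact group, as in \cite{HM}.

\begin{theorem}\label{Th:Stat}
Let $H$ be a separable countably compact group with completion $\widetilde{H}$, and let $N$ be a closed connected subgroup of $\widetilde{H}$ whose commutator subgroup is dense in $N$. Let $v_n\colon\R\to H\cap N$, $n\in\omega$, and $s\colon\R\to N$ be continuous homomorphisms. If the set $\{n:\rho\circ v_n\neq\rho\circ s\}$ is thin for every representation $\rho$ of $\widetilde{H}$, then $s(\R)\subset H$.
\end{theorem}

\begin{proof}
Let $\rho$ range over all representations of $\widetilde{H}$, and identify $\widetilde{H}$ with a subgroup of $\prod_\rho\rho(\widetilde{H})$. Being countably compact, $H$ is sequentially closed in this product. Let $\kk_\rho$ be the Lie algebra of the matrix group $\rho(\widetilde{H})$, with the invariant inner product $-\operatorname{tr}(XY)$. In $\kk=\prod_\rho\kk_\rho$, all operations and limits are taken coordinatewise. Put
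\[
\hh=\{X\in\kk:\exp(tX)\in H\text{ for all }t\in\R\}.
\]
This set is sequentially closed, and it is invariant under multiplication by real numbers and under $\Ad(h)$ for $h\in H$. The formulas
\[
\exp(X+Y)=\lim_{n\to\infty}\bigl(\exp(X/n)\exp(Y/n)\bigr)^n,\quad
[X,Y]=\lim_{n\to\infty}n\bigl(\Ad(\exp(X/n))Y-Y\bigr)
\]
show in turn that $\hh$ is a linear subspace and a Lie subalgebra of $\kk$. Let $\mathcal{A}$ consist of the operators $T=(T_\rho)$ on $\kk$ such that each $T_\rho$ is a linear operator on $\kk_\rho$ and $T\hh\subset\hh$. Then $\mathcal{A}$ is a sequentially closed real algebra with identity, and $\ad X\in\mathcal{A}$ for all $X\in\hh$.

Each $\kk_\rho$ is the orthogonal sum of its center and $[\kk_\rho,\kk_\rho]$. Decompose $[\kk_\rho,\kk_\rho]$ into an orthogonal sum of minimal non-zero $\Ad(\rho(\widetilde{H}))$-invariant subspaces, which we call the \textit{blocks} of $\kk_\rho$. Blocks are ideals, so distinct blocks commute. Consequently, an element of a block $\mm$ that commutes with $\mm$ is central in $\kk_\rho$, and hence is zero. For $X\in\kk$, let $X(\mm)$ be the component of $X_\rho$ in $\mm$.\medskip

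\noindent\textbf{Claim.} \textit{For each $X\in\hh$ there is $P_X\in\mathcal{A}$ which acts on every block $\mm$ as the identity if $X(\mm)=0$, and as zero otherwise.}\medskip

Let $\{d_i:i\in\omega\}$ be dense in $H$. Consider
\[
T_m=-\sum_{i\leq m}\bigl(\ad(\Ad(d_i)X)\bigr)^2\in\mathcal{A}.
\]
On $\kk_\rho$, this operator is symmetric and positive semidefinite, and its kernel is the centralizer of $\{\Ad(\rho(d_i))X_\rho:i\leq m\}$. The operators $\exp(-lT_m)$, $l\in\omega$, are sums of power series in $T_m$, so they lie in $\mathcal{A}$. As $l\to\infty$, they converge on each $\kk_\rho$ to the orthogonal projection onto that kernel. The kernels decrease with $m$, so they stabilize for each $\rho$. Hence
\[
P_X=\lim_{m\to\infty}\lim_{l\to\infty}\exp(-lT_m)
\]
exists and belongs to $\mathcal{A}$. By the density of $\{d_i:i\in\omega\}$, it acts on $\kk_\rho$ as the orthogonal projection onto the centralizer of the orbit $\Ad(\rho(\widetilde{H}))X_\rho$. An element of $\kk_\rho$ centralizes this orbit if and only if its component in each block $\mm$ centralizes the orbit of $X(\mm)$. When $X(\mm)\neq0$, the latter orbit spans $\mm$, and the component must vanish. So the centralizer is the sum of the center and the blocks with $X(\mm)=0$. This proves the Claim.

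Write $v_n(t)=\exp(tX_n)$ and $s(t)=\exp(tS)$, where $X_n\in\hh$ and $S\in\kk$. The compact connected Lie group $\rho(N)$ has a dense commutator subgroup, so it is semisimple and its Lie algebra lies in $[\kk_\rho,\kk_\rho]$. Thus $(X_n)_\rho$ and $S_\rho$ lie in the sum of the blocks of $\kk_\rho$.

We now recover $S$ from the $X_n$ by a majority vote in each block. For $m\geq1$ and a non-empty set $A\subset\{0,\ldots,m-1\}$ with least element $a$, put
\[
Q_{m,A}=\prod_{n\in A}P_{X_n-X_a}\prod_{n<m,\ n\notin A}(1-P_{X_n-X_a})\in\mathcal{A}.
\]
This operator acts on a block $\mm$ as the identity if $A=\{n<m:X_n(\mm)=X_a(\mm)\}$, and as zero otherwise. Summing over the subsets of $\{0,\ldots,m-1\}$ with more than $m/2$ elements, we define
\[
Y_m=\sum_{|A|>m/2}Q_{m,A}X_{\min A}\in\hh.
\]
Fix $\rho$. By the hypothesis, for all large $m$ the equality $(X_n)_\rho=S_\rho$ holds for more than half of the $n<m$. For such $m$ and any block $\mm$ of $\kk_\rho$, only the set $A=\{n<m:X_n(\mm)=S(\mm)\}$ can contribute to $Y_m(\mm)$, and its contribution is $S(\mm)$. Hence $(Y_m)_\rho=S_\rho$ for all large $m$. We conclude that $Y_m\to S$, so $S\in\hh$ and $s(\R)\subset H$.
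\end{proof}

To violate the conclusion of Theorem~\ref{Th:Stat}, we place the abelian group $L$ of Section~\ref{Sec:Ab} inside a semisimple group. The device of combining a diagonal copy of a group with a $\Sigma$-product is taken from \cite{LMT}.

\begin{theorem}\label{Th:Ex}
There is a connected countably compact group $G$ of weight $\cont$ that is not topologically isomorphic to a closed subgroup of any separable countably compact group.
\end{theorem}

\begin{proof}
Take $K$, $C$, $L$, $v_n$, and $s$ from Proposition~\ref{Pro:L}. The compact abelian group $K$ is separable, so by Theorem~\ref{Th:dG} it embeds in $\T^\cont$, and hence in $SU(2)^\cont$. Composing with the diagonal embedding, we regard $K$ as a subgroup of
\[
N=\bigl(SU(2)^\cont\bigr)^{\omega_1}=SU(2)^{\cont\times\omega_1}.
\]
The group $N$ is compact and connected, has weight $\cont$, and has a dense commutator subgroup. Let $\Sigma\subset N$ be the $\Sigma$-product of the factors $SU(2)$. Each non-identity element of $K$ has uncountably many non-identity coordinates, so $\Sigma\cap K=\{1\}$.

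Put $G=\Sigma L$. This is a dense subgroup of $N$, so $w(G)=\cont$, and $G\cap K=L$. As a continuous image of $\Sigma\times L$, it is countably compact by Proposition~\ref{Pro:Sig}. It is connected by Theorem~\ref{Th:CR}.

Suppose that $G$ is a closed subgroup of a separable countably compact group $H$. The closure of $G$ in the completion $\widetilde{H}$ is a completion of $G$, so we can identify it with $N$. Then $H\cap N=G$. The restriction to $K$ of any representation $\rho$ of $\widetilde{H}$ is a direct sum of finitely many one-dimensional representations. By Proposition~\ref{Pro:L}(d), the set $\{n:\rho\circ v_n\neq\rho\circ s\}$ is therefore thin. Since $v_n(\R)\subset L\subset H\cap N$, Theorem~\ref{Th:Stat} gives $s(\R)\subset H$. Hence
\[
s(\R)\subset H\cap C=G\cap C=L\cap C=\{1\}.
\]
This is impossible, because $s(\R)$ is dense in $C\cong\T^\cont$.
\end{proof}

\begin{remark}
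The group $G$ in Theorem~\ref{Th:Ex} is the product of an $\omega$-bounded normal subgroup and a countably compact abelian subgroup. Each of the two admits a closed embedding, by Theorems~\ref{Th:Gen} and~\ref{Th:Ab}. By Corollary~\ref{Cor:MA}, under Martin's Axiom there is no example of smaller weight.
\end{remark}

Between the second part of Theorem~\ref{Th:Gen} and Theorem~\ref{Th:Ex} lies a case that our arguments do not decide.

\begin{question}
Let $p$ be a free ultrafilter on $\omega$. Does every $p$-compact group of weight at most $\cont$ embed as a closed subgroup in a separable countably compact group?
\end{question}

\end{document}
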